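\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{tikz-cd}

\title[Singular contact threefolds]{Singular contact threefolds via symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{set}[thm]{Setting}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{abstract}
We give a short proof of \'Smiech's classification of singular projective contact threefolds. Every such threefold is the relative Proj of the algebra of symmetric tensors of a surface, taken over a curve or over a point. The surface is found from the absence of negative curves in the fibers, and the algebra is computed by hand. One argument covers both the Fano and the non-Fano case, and it also identifies the contact form.
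\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
\textit{Contact threefolds come from surfaces} is, with one exception, an accurate summary of the smooth projective theory: by a theorem of Ye \cite{Ye94}, the only examples are $\p^3$ and the projectivized tangent bundles $\p(TS)$. Kebekus, Peternell, Sommese and Wi\'sniewski \cite{KPSW} carried the Mori-theoretic approach to all dimensions. In the presence of singularities, contact forms were studied locally by Campana and Flenner \cite{CF02} and on projectivized nilpotent orbit closures by Fu \cite{Fu06}.

\'Smiech introduced contact varieties with rational singularities and classified the singular projective ones in dimension 3 \cite[Thms 3.9 and 3.10]{Smi22}. They are bundles of quadric cones associated with ruled surfaces, together with one Fano variety $\p^3/\Z_2$. His proof obtains a crepant resolution from Kaledin's stratification \cite{Kal06} of the symplectization and identifies it with some $\p(TS)$ by \cite{KPSW}. It then finds a ruling of $S$ using the rational curves of Hacon and McKernan \cite{HM07}. The contractions are constructed from a study of the Mori cone of $\p(TS)$ and of the positivity of twists of $TS$. The Fano case needs in addition the classification of surfaces with nef tangent bundle \cite{CP91}.

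\subsection{Overview}
The main change in this note is the order of the contractions. We first take a Mori contraction $X\to Z$ of the \emph{singular} threefold, or the constant map if $X$ is Fano. Only then do we contract a ray of the resolution, and we do it over $Z$. This produces a surface $p\colon S\to Z$ together with the formula
\[
X\simeq \Proj_Z\bigoplus_{m\ge 0}p_*\Sym^m TS .
\]
By construction $TS$ is nef on the fibers of $p$, so they contain no negative curves. It follows quickly that $p$ is a ruling or the constant map of $\p^1\times\p^1$ (Proposition~\ref{prop.main}). In both cases the algebra can be written down (Examples~\ref{exa.ruled} and~\ref{exa.fano}), and Theorems~\ref{thm.threefolds} and~\ref{thm.fano} are read off from it. We never have to determine a Mori cone, find rational curves in an exceptional locus, or construct a supporting divisor.

The second change is local: the stratification is replaced by one wedge product (Lemma~\ref{lem.hyp}). Apart from textbook birational geometry we quote two theorems, both also invoked in \cite{Smi22}: the extension of 1-forms and Demailly's theorem on the canonical class. The classification of smooth contact manifolds is not assumed.

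\subsection{Notation and conventions}
Varieties are complex and curves are irreducible and reduced. We write line bundles additively when convenient. The bundle $\p(\mathcal E)$ parametrizes rank one quotients of $\mathcal E$. A \textit{ruled surface} is a smooth projective surface with a morphism $p\colon S\to B$ onto a smooth curve, all of whose fibers are isomorphic to $\p^1$. Such a morphism is Zariski locally trivial and has a section $s$ \cite[V.2]{Ha77}. We denote by $\mathcal C_2\subset\p^3$ the cone over a smooth conic.

\subsection{Acknowledgements}
The classification and the examples are due to \'Smiech, and so is the idea of extending the contact form to a terminalization. Lemma~\ref{lem.hyp} is a special case of \cite[Thm 3.5]{CF02}; the direct proof given here is in the spirit of Beauville's remark on symplectic complete intersections \cite[\S 1]{Bea00}. Proposition~\ref{prop.mori} and the ideas in its proof come from \cite{Ye94} and \cite[Thm 2.12]{KPSW}. That a nef tangent bundle excludes negative curves is familiar from \cite{CP91}. Algebras of symmetric tensors are studied in general in \cite{BL23}.

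\section{Definition and basic tools}

\begin{defn}[{\cite[Def.~2.1]{Smi22}}]
A \textit{contact threefold} $(X,L,\vartheta)$ consists of a normal threefold $X$ with rational singularities, a line bundle $L$ on $X$, and a form $\vartheta\in H^0(X_{sm},\Omega^1\otimes L)$ such that $\vartheta\wedge d\vartheta\in H^0(X_{sm},\Omega^3\otimes L^{\otimes 2})$ vanishes nowhere.
\end{defn}

By normality $-K_X=2L$. So $K_X$ is Cartier, and $X$ has canonical singularities \cite[Cor.~5.24]{KM98}. The basic example is $\pi\colon\p(TS)\to S$, for a smooth surface $S$, with the \textit{tautological form}
\[
\vartheta_S\colon T\p(TS)\xrightarrow{d\pi}\pi^*TS\longrightarrow\cO_{\p(TS)}(1).
\]
In local coordinates it reads $dq_1+w\,dq_2$.

We use the cone and contraction theorems \cite[Thm 3.7, Cor.~3.17]{KM98}, their version for smooth surfaces \cite[Thm 1.28]{KM98}, Kawamata--Viehweg vanishing \cite[Thm 2.64]{KM98}, and the following four results.

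\begin{enumerate}
\item[(A)] (Reid; \cite[Thm 6.23, Cor.~5.38]{KM98}) A threefold with canonical singularities admits a projective crepant birational morphism from a threefold with terminal singularities. A terminal threefold whose canonical divisor is Cartier has only isolated hypersurface singularities.
\item[(B)] (\cite[Thm 1.4]{GKKP}) On a quasi-projective variety with canonical singularities, every regular 1-form on the smooth locus pulls back to a regular 1-form on any resolution.
\item[(C)] (\cite[Cor.~2]{Dem02}) The canonical divisor of a smooth projective contact variety is not pseudoeffective. In particular it is not nef.
\item[(D)] (\cite[Thms 3.3 and 3.5]{Mor82}, see also \cite[Thm 1.32]{KM98}) Let $\pi\colon Y\to S$ be the contraction of a $K_Y$-negative extremal ray of a smooth projective threefold, with $\dim S>0$. Suppose that no contracted curve has anticanonical degree 1. Then $\pi$ is the blow-up of a smooth point, or a fibration over a curve with general fiber $\p^2$ or $\p^1\times\p^1$, or a smooth $\p^1$-fibration over a smooth surface.
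\end{enumerate}

The only local statement that we need to prove is the following.

\begin{lem}\label{lem.hyp}
Let $V$ be a threefold with at most isolated hypersurface singularities. If there is a 1-form $\vartheta$ on $V_{sm}$ such that $\vartheta\wedge d\vartheta$ vanishes nowhere, then $V$ is smooth.
\end{lem}

\begin{proof}
Suppose that $y$ is a singular point. After shrinking, $V$ is given by a reduced equation $h=0$ in a smooth affine fourfold $W$, and $V^\circ=V\setminus\{y\}$ is smooth. Since $V$ is affine and has depth 3 at $y$, we have $H^1(V^\circ,\cO)=H^2_{y}(\cO_V)=0$. The conormal sequence
\[
0\to\cO_{V^\circ}\xrightarrow{dh}\Omega^1_W|_{V^\circ}\to\Omega^1_{V^\circ}\to0
\]
therefore shows that $\vartheta$ lifts to a section of $\Omega^1_W|_{V^\circ}$. This section extends to $V$ by normality, and then to a 1-form $\alpha$ on the affine variety $W$.

The 4-form $dh\wedge\alpha\wedge d\alpha$ is nonzero at every point of $V^\circ$, because there $\alpha\wedge d\alpha$ restricts to $\vartheta\wedge d\vartheta$ on $\ker dh$. A section of the line bundle $\Omega^4_W|_V$ cannot have an isolated zero, so the 4-form is nonzero at $y$ as well. Hence $dh(y)\neq0$, a contradiction.
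\end{proof}

\section{Projective contact threefolds}

\subsection{Resolutions of singularities}

\begin{prop}\label{prop.res}
Every projective contact threefold $(X,L,\vartheta)$ has a projective crepant resolution $f\colon Y\to X$ such that $(Y,f^*L,f^*\vartheta)$ is a contact threefold.
\end{prop}

\begin{proof}
Let $f\colon Y\to X$ be the morphism given by (A). Then $K_Y=-2f^*L$ is Cartier, so $Y$ has only isolated hypersurface singularities. Apply (B) to a resolution of $Y$, over open subsets of $X$ that trivialize $L$. It shows that $f^*\vartheta$ has no pole along any divisor of $Y$, so it is regular on $Y_{sm}$.

Now $f^*\vartheta\wedge d(f^*\vartheta)$ is a nonzero section over $Y_{sm}$ of the trivial bundle $K_Y+2f^*L$. As $Y$ is normal and projective, this section is constant, so it vanishes nowhere. By Lemma~\ref{lem.hyp}, applied locally, $Y$ is smooth.
\end{proof}

\subsection{Mori contractions in the smooth case}

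\begin{prop}\label{prop.mori}
Let $(Y,M,\vartheta)$ be a smooth projective contact threefold and let $\pi\colon Y\to S$ be the contraction of a $K_Y$-negative extremal ray, with $\dim S>0$. Then $S$ is a smooth surface and $(Y,M,\vartheta)\simeq(\p(TS),\cO(1),\vartheta_S)$ over $S$.
\end{prop}

\begin{proof}
Since $-K_Y=2M$, we may apply (D). In its first two cases let $D$ be the exceptional divisor or a general fiber, respectively. A general fiber satisfies $-K_D=2M|_D$, so it is not $\p^2$. By adjunction, $(D,M|_D)$ is thus $(\p^2,\cO(1))$ in the first case and $(\p^1\times\p^1,\cO(1,1))$ in the second. Either way $H^0(D,\Omega^1_D\otimes M)=0$. So in a local trivialization of $M$ both $\vartheta$ and $d\vartheta$ pull back to zero on $D$. Then $\vartheta\wedge d\vartheta$ vanishes at the points of $D$, which is impossible.

Hence $\pi$ is a smooth $\p^1$-fibration over a smooth surface, and $M$ has degree 1 on the fibers. There is no nonzero map $\cO_{\p^1}(2)\to\cO_{\p^1}(1)$, so $\vartheta$ kills $T_{Y/S}$ and factors through a surjection $\pi^*TS\to M$. This surjection defines an $S$-morphism $Y\to\p(TS)$ that pulls $(\cO(1),\vartheta_S)$ back to $(M,\vartheta)$. It has degree 1 on every fiber, so it is an isomorphism.
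\end{proof}

\subsection{Two examples}

\begin{set}\label{set.proj}
For a morphism $p\colon S\to Z$ from a smooth projective surface onto a projective variety, put
\[
\cA=\bigoplus_{m\ge0}p_*\Sym^mTS,\qquad X(S/Z)=\Proj_Z\cA ,
\]
and let $\pi'\colon X(S/Z)\to Z$ be the projection. In both examples below $\cA$ is generated in degree 1 and $p^*p_*TS\to TS$ is surjective. Thus $X(S/Z)$ is projective, $L=\cO(1)$ is a line bundle on it, and there is a natural $Z$-morphism
\[
f\colon\p(TS)\to X(S/Z)\qquad\text{with}\qquad f^*L=\cO_{\p(TS)}(1).
\]
Both computations use the graded ring
\[
R=\bigoplus_{m\ge0}H^0(\p^1,\Sym^mT\p^1)=\C[uv,u^2,-v^2]=\C[x,y,z]/(x^2+yz),
\]
in which $x,y,z$ have degree 1. Its spectrum is the nilpotent cone $\cN\subset\mathfrak{sl}(2)$.
\end{set}

\begin{exa}\label{exa.ruled}
Let $p\colon S\to B$ be a ruled surface. The quotient $dp\colon TS\to p^*TB$ defines a section $\sigma\colon S\to\p(TS)$. Cover $B$ by affine open sets $U$ such that $p^{-1}(U)=U\times\p^1$ and $TU$ is generated by a vector field $t$. On $U\times\p^1$ we have $TS=\cO\cdot t\oplus\cO(2)$, so $\cA(U)=\cO(U)\otimes R[t]$. As $\Proj R[t]=\mathcal C_2$, the restriction of $f$ over $U$ is
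\[
\id\times c\colon\ U\times\p(\cO\oplus\cO(2))\longrightarrow U\times\mathcal C_2 ,
\]
where $c$ is the blow-up of the vertex. The exceptional curve of $c$ is the section given by the quotient $\cO\oplus\cO(2)\to\cO$, and this quotient is $dp$.

Consequently $\pi'\colon X(S/B)\to B$ is a Zariski locally trivial $\mathcal C_2$-bundle. Its singular locus is the curve of vertices, which is isomorphic to $B$. The morphism $f$ contracts $\sigma(S)$ onto this curve and is an isomorphism over the smooth locus.
\end{exa}

\begin{exa}\label{exa.fano}
Let $S=\p^1\times\p^1$, let $Z$ be a point, and write $X_0=X(S/Z)$. Here $TS=\cO(2,0)\oplus\cO(0,2)$, so $\cA=R\otimes R$. Hence $X_0\subset\p^5$ is the projectivization of $\cN\times\cN$, the nilpotent cone of $\mathfrak{sl}(2)\times\mathfrak{sl}(2)$. It is singular along two conics, and its smooth locus is $(\cN\setminus0)^2/\C^*$.

The natural map $\mu\colon T^*\p^1\to\Spec R=\cN$ contracts the zero section and is an isomorphism over $\cN\setminus0$. The morphism $f$ is induced by $\mu\times\mu\colon T^*S\to\cN\times\cN$, so it is again an isomorphism over the smooth locus.

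Finally, $R\otimes R$ is the subring of $\C[u_1,v_1,u_2,v_2]$ fixed by the two sign changes $(u_i,v_i)\mapsto(-u_i,-v_i)$. Their product acts trivially on $\p^3$. Therefore $X_0=\p^3/\Z_2$, for the involution
\[
[u_1:v_1:u_2:v_2]\longmapsto[u_1:v_1:-u_2:-v_2].
\]
\end{exa}

\begin{lem}\label{lem.models}
In both examples $X=X(S/Z)$ is a singular projective contact threefold with contact line bundle $L$, and $f$ is a crepant resolution.
\end{lem}

\begin{proof}
The variety $X$ has quotient singularities, so it is normal with rational singularities \cite[Prop.~5.15]{KM98}. As $f$ is an isomorphism over $X_{sm}$, the form $\vartheta_S$ gives an $L$-valued contact form there. Lastly, $f^*K_X=-2f^*L=K_{\p(TS)}$.
\end{proof}

\subsection{Classification of the singular threefolds}
The following two statements are \cite[Thms 3.9 and 3.10]{Smi22}, with the addition that the isomorphisms respect the contact structures.

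\begin{thm}\label{thm.threefolds}
\leavevmode
\begin{enumerate}
\item Every singular projective contact threefold $X$ has a crepant resolution $f\colon\p(TS)\to X$, where $p\colon S\to B$ is a ruled surface.
\item Conversely, for every ruled surface $p\colon S\to B$ there are a section $\sigma\colon S\to\p(TS)$ and a crepant birational morphism from $\p(TS)$ onto a singular projective contact threefold, which contracts $\sigma(S)$ onto a curve isomorphic to $B$.
\item If $X$ in (1) is not Fano, then $\rho(X)=2$ and $X\simeq X(S/B)$ as a contact variety. In particular $X$ is a locally trivial $\mathcal C_2$-bundle over $B$, and there is a commutative square of contractions, with sections $\sigma$ and $s$:
\[
\begin{tikzcd}
\p(TS)\arrow[r,"f"]\arrow[d,"\pi"] & X\arrow[d,"\pi'"]\\
S\arrow[r,"p"]\arrow[u,bend left,"\sigma"] & B\arrow[l,bend left,"s"]
\end{tikzcd}
\]
\end{enumerate}
\end{thm}

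\begin{thm}\label{thm.fano}
Up to isomorphism of contact varieties, the only singular Fano contact threefold is $X_0=\p^3/\Z_2$, the projectivized nilpotent cone of $\mathfrak{sl}(2)\times\mathfrak{sl}(2)$. It has $\rho(X_0)=1$. It is resolved by $Y=\p(T(\p^1\times\p^1))$, and the resolution is the morphism given by $|-bK_Y|$ for any $b\ge1$.
\end{thm}

Both follow from one proposition.

\begin{prop}\label{prop.main}
Let $(X,L,\vartheta)$ be a singular projective contact threefold. Let $\varphi\colon X\to Z$ be a morphism onto a normal projective variety, with connected fibers and not an isomorphism, such that $L$ is $\varphi$-ample. Then $X$ is isomorphic, over $Z$ and as a contact variety, to the threefold $X(S/Z)$ of Example~\ref{exa.ruled} or of Example~\ref{exa.fano}.
\end{prop}

\begin{proof}
Let $f\colon Y\to X$ be the resolution from Proposition~\ref{prop.res}, and put $M=f^*L$ and $\psi=\varphi\circ f$. Then $M$ has nonnegative degree on every curve contracted by $\psi$. Since $X$ is normal and singular, $f$ contracts some curve $C$, and $M\cdot C=0$.

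\smallskip
\textit{Step 1: there is a surface $p\colon S\to Z$ with $X\simeq X(S/Z)$.}
Let $A$ be an ample line bundle on $Z$. The nef class $\psi^*A$ cuts out a face of $\overline{NE}(Y)$. Any curve in $Y$ that maps onto a curve contracted by $\varphi$ lies in this face and is $K_Y$-negative. So the face contains a $K_Y$-negative extremal ray. Let $\pi\colon Y\to S$ be its contraction. The fibers of $\pi$ are contracted by $\psi$, hence $\psi=p\circ\pi$ for a surjective morphism $p\colon S\to Z$ with connected fibers.

As $K_Y\cdot C=0$, the curve $C$ is not contracted by $\pi$, so $\dim S>0$. By Proposition~\ref{prop.mori}, $S$ is a smooth surface and $(Y,M,f^*\vartheta)=(\p(TS),\cO(1),\vartheta_S)$. Since $f_*\cO_Y=\cO_X$, we get equalities of graded algebras
\[
\bigoplus_{m\ge0}\varphi_*L^{\otimes m}=\bigoplus_{m\ge0}\psi_*M^{\otimes m}=\bigoplus_{m\ge0}p_*\Sym^mTS .
\]
The bundle $L$ is $\varphi$-ample, so $X\simeq X(S/Z)$. Under this isomorphism $f$ is the natural morphism, and $\vartheta$ is the form induced by $\vartheta_S$. It remains to identify $p$.

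\smallskip
\textit{Step 2: every curve $\Gamma\subset S$ contracted by $p$ has $\Gamma^2\ge0$.}
Let $\nu\colon\widetilde\Gamma\to S$ be the normalization of $\Gamma$. The differential of a local equation of $\Gamma$ gives a nonzero map $\nu^*TS\to\nu^*\cO_S(\Gamma)$. Its image $Q$ is a line bundle of degree at most $\Gamma^2$. The quotient $\nu^*TS\to Q$ lifts $\nu$ to a map from $\widetilde\Gamma$ to a fiber of $\psi$, under which $M$ pulls back to $Q$. Thus $\Gamma^2\ge\deg Q\ge0$.

The morphism $p$ contracts the curve $\pi(C)$. If $Z$ were a surface, this curve would have negative self-intersection by the Hodge index theorem. So $Z$ is a smooth curve or a point.

\smallskip
\textit{Step 3: some curve contracted by $p$ is $K_S$-negative.}
Let $G$ be a general fiber of $p$ if $Z$ is a curve, and a general hyperplane section of $S$ if $Z$ is a point. The surface $D=\pi^{-1}(G)=\p(TS|_G)$ is mapped birationally by $f$ onto a surface in a fiber of $\varphi$, where $L$ is ample. Therefore
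\[
-K_S\cdot G=\deg TS|_G=M^2\cdot D=L^2\cdot f(D)>0 .
\]

\smallskip
\textit{Step 4: conclusion.}
Suppose that $Z$ is a curve. By Step 3 and adjunction, $K_S\cdot G=-2$. The components of a reducible connected fiber have negative self-intersection, so by Step 2 every fiber of $p$ is a multiple $k\Gamma$ of a single curve. Adjunction gives $2p_a(\Gamma)-2=-2/k$, whence $k=1$ and $\Gamma\simeq\p^1$. Thus $p$ is a ruling, as in Example~\ref{exa.ruled}.

Suppose that $Z$ is a point. By Steps 2 and 3, $S$ has no negative curves and $K_S$ is not nef, so $S$ is $\p^2$ or a ruled surface. It is not $\p^2$, because $T\p^2$ is ample while $M\cdot C=0$. The divisor $-K_Y=2M$ is nef and big, so $H^1(S,\cO_S)=H^1(Y,\cO_Y)=0$ by Kawamata--Viehweg vanishing. Hence $S$ is a Hirzebruch surface without negative curves. This means that $S=\p^1\times\p^1$, as in Example~\ref{exa.fano}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fano}]
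By Lemma~\ref{lem.models}, $X_0$ is a singular contact threefold, and it is Fano because $L$ is ample. Uniqueness is Proposition~\ref{prop.main} applied to the constant map. The two descriptions of $X_0$ and its resolution $f$ were given in Example~\ref{exa.fano}. As a finite quotient of $\p^3$, it has $\rho(X_0)=1$. Finally, $H^0(Y,-bK_Y)=\cA_{2b}$ and $\cA$ is generated in degree 1. So $|-bK_Y|$ defines the morphism $f$ followed by a Veronese embedding of $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.threefolds}]
Part (2) is Example~\ref{exa.ruled} together with Lemma~\ref{lem.models}. For Fano $X$, part (1) follows from Theorem~\ref{thm.fano}.

Now let $X$ be not Fano. By Proposition~\ref{prop.res} and (C), $K_X$ is not nef. Let $\varphi\colon X\to Z$ be the contraction of a $K_X$-negative extremal ray. Then $L$ is $\varphi$-ample but not ample, so $Z$ is not a point. By Proposition~\ref{prop.main}, $Z$ is a curve $B$ and $X\simeq X(S/B)$ for a ruled surface $p\colon S\to B$. Since $\varphi$ contracts a single ray, $\rho(X)=\rho(B)+1=2$. The crepant resolution, the bundle structure and the square are those of Example~\ref{exa.ruled}. This proves (1) and (3).
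\end{proof}

\end{document}
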